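\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\stm}{\kw{stm}}
\newcommand{\vi}{\kw{i}}
\newcommand{\vx}{\kw{x}}
\newcommand{\vq}{\kw{q}}
\newcommand{\vo}{\kw{o}}
\newcommand{\vr}{\kw{r}}
\newcommand{\tick}{\vi:=\vi+1}
\newcommand{\app}{\mathrel{{*}{=}}}
\newcommand{\ite}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\whl}[2]{\kw{while}\ #1\ \kw{do}\ #2}
\newcommand{\qinf}[2]{\kw{qinf}[\,#1\,]\{#2\}}
\newcommand{\Inf}{\textsc{Infer}}
\newcommand{\ETR}{\textsc{Etr}}
\newcommand{\SDP}{\textsc{Sdp}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\sER}{\mathsf{succ}\exists\R}
\newcommand{\sAR}{\mathsf{succ}\forall\R}
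\newcommand{\rej}{\mathsf{rej}}

\begin{document}

\title{On the Exact Complexity of Inferring Bounds for Quantum Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A bound on the expected cost of a mixed classical-quantum program can be
certified by attaching polynomials to its loops, conditionals and measurements.
Avanzini, Moser, P\'echoux and Perdrix showed that, with numerical variables
read over the reals, the existence of a certificate of degree $d$ for a program
of size $n$ is decidable in time $2^{2^{O(dn)}}$. We determine the complexity of
this problem. For every $d\ge 2$ it is complete for the succinct universal
theory of the reals, a class between coNEXP and EXPSPACE. For $d=1$ and programs
with linear arithmetic, it is equivalent to semidefinite feasibility of
exponential size. We also prove, without any complexity assumption, that
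certificates may need $2^{2^{\Omega(dn)}}$ bits when $d=O(n^{1/3})$. For
computing a certificate, the double-exponential bound is thus optimal in both
parameters. Finally, the problem becomes undecidable if the degree is not
bounded, or if numerical variables range over the integers.
\end{abstract}

\section{Introduction}

\subsubsection{Motivations.}
The number of gates that a quantum program executes is in general a random
variable, since control flow depends on measurements. Quantum expectation
transformers~\cite{AMPPZ,LZBY} describe its mean as a least fixed point, and any
pre-fixed point gives an upper bound. For instance, consider the coin-tossing
program
\[
 \vx:=\kw{tt};\ \vi:=0;\
 \whl{\vx}{\{\tick;\ \vq\app\kw H;\ \vx:=\kw{meas}(\vq)\}}.
\]
If $\rho$ is the density matrix of $\vq$, the polynomial
$\vi+\vx\,(2-2\re\rho_{01})$ is an upper invariant of the loop. Hence the
expected number of iterations is at most $2-2\re\rho_{01}$.

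Avanzini, Moser, P\'echoux and Perdrix~\cite{AMPP}, from whom we take this
example, turned the search for such polynomials into a decision problem. They
express it as an $\exists\forall$ sentence over the reals with exponentially
many variables. Quantifier elimination then solves it in time $2^{2^{O(dn)}}$,
where $d$ is the degree and $n$ the size of the program~\cite[Theorem~4]{AMPP}.
No lower bound accompanies this result. It leaves open whether the quantifier
alternation is needed, whether the double exponential is inherent, and whether
the restriction to degree two proposed in~\cite[Sect.~5.3]{AMPP} makes the exact
problem easier.

\subsubsection{Contributions.}
We answer these three questions. Our first contribution is a classification of
the inference problem (Theorem~\ref{thm:main} and Table~\ref{tab:main}). The
alternation can be removed, which places the problem in $\sAR$, the exponential
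analogue of the universal theory of the reals. For every $d\ge2$ the problem is
complete for this class, already when one asks for a bound on a single counter.
Degree one behaves differently. There the problem also lies in the complementary
class, and for programs with linear arithmetic it is complete for the
exponential analogue of semidefinite feasibility.

Our second contribution is an unconditional lower bound
(Theorem~\ref{thm:size}). There are programs of size $n$ that have certificates
of degree $d$, but only ones with $2^{2^{\Omega(dn)}}$ bits.

Our last contribution delimits decidability (Theorem~\ref{thm:undec}). The bound
on the degree cannot be dropped, and numerical variables must be read over the
reals. The second point corrects the statement of~\cite[Theorem~4]{AMPP}. The
problem is defined there over integer stores, whereas the proof quantifies over
real ones. Over integer stores it is $\Sigma^0_2$-complete.

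\subsubsection{Related work.}
Moser and Schaper~\cite{MS} have implemented a heuristic variant of the method
of~\cite{AMPP}, and Gehnen, Unruh and Katoen~\cite{GUK} have developed further
pre-expectation calculi for runtimes. Li and Ying~\cite{LY} synthesize linear
ranking supermartingales for quantum programs by semidefinite programming, and
our upper bound in degree one follows their idea. Lower bounds are known for the
synthesis of linear ranking functions of classical programs~\cite{BenAmram}. We
know of none for the problem of~\cite{AMPP}.

The class $\sER$ was introduced in~\cite{ZBL} and characterized by real machines
in~\cite{BDLZ}. Membership of the inference problem in EXPSPACE can already be
obtained by applying Renegar's algorithm~\cite{Renegar} to the sentence
of~\cite{AMPP}. Recent preprints place the existential theory of the
reals~\cite{Meiburg,OpenAI}, and even its $\exists\forall$
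fragment~\cite{OpenAI}, in the counting hierarchy, and they scale up in the same
way. We do not use these results. By completeness, every upper bound on $\sAR$
applies to inference, and every upper bound on inference applies to $\sAR$.

Several of our tools are borrowed. Helly's theorem is classical in semi-infinite
programming~\cite{BRB}. Repeated squaring is the usual way to bound real
quantifiers~\cite{SS} and semidefinite systems~\cite{BCN}, and it underlies
Khachiyan's semidefinite systems with huge solutions (see~\cite{Ramana}). The
use of two unentangled registers to encode an exponentially large constraint
system comes from quantum proof systems~\cite{BT,Per}. Hilbert's tenth problem
is a familiar source of undecidability for polynomial programs.

\section{Quantum programs and symbolic inference}

In this section, we recall the language and the constraints of~\cite{AMPP}.

\subsection{Syntax and states}
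Variables are Boolean, numerical, or qubits. Statements are given by
\begin{align*}
 \stm ::={}& \kw{skip}\mid \vx:=\kw e\mid \stm_1;\stm_2\mid
   \ite{\kw b}{\stm_1}{\stm_2}\\
 &\mid\whl{\kw b}{\stm}\mid \overline{\vq}\app\kw U\mid \vx:=\kw{meas}(\vq).
\end{align*}
Numerical expressions are built from numerical variables and numerals with $+$,
$\times$ and truncated subtraction. Boolean expressions combine Boolean
variables, constants and comparisons ($=$, $<$) with $\neg,\wedge,\vee$. The
gate $\kw U$ is one of the Clifford+T gates
$\kw I,\kw X,\kw Y,\kw Z,\kw H,\kw S,\kw T,\kw{CNOT}$. We identify a circuit
with the statement that applies it. A program is \emph{linear} if every product
has a numeral as a factor. The \emph{size} of a program is its number of
symbols, where a variable is one symbol and numerals are written in binary.

A \emph{real state} assigns a value in $\{0,1\}$ to each Boolean variable, a
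value in $[0,\infty)$ to each numerical variable, and a density matrix $\rho$ to
the qubits. It is \emph{integral} if the numerical values are in $\N$ and the
entries of $\rho$ are algebraic. A unitary $U$ maps $\rho$ to $U\rho U^\dagger$.
Let $M_0,M_1$ be the projections onto the two values of a qubit. Measuring it
yields $\epsilon\in\{0,1\}$ with probability $p_\epsilon=\tr(M_\epsilon\rho)$
and leaves $m_\epsilon(\rho)=M_\epsilon\rho M_\epsilon/p_\epsilon$.

\subsection{The inference problem}
Every conditional, loop and measurement carries a label $\ell$ and an unknown
function $X_\ell$ on states. A further unknown $X$ stands for the
post-expectation. We write $F[\vx:=\kw e]$, $F[U]$ and $F[m_\epsilon]$ for the
composition of $F$ with the corresponding update. Figure~\ref{fig:qinf} defines
the term $\qinf{\stm}{F}$ and its side-conditions. We call $F$ the
\emph{continuation} of $\stm$. A condition $\kw b\vdash F\le G$ asks for
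$F\le G$ on the states that satisfy $\kw b$.

\begin{figure}[t]
\centering
$\begin{array}{l@{\quad}l@{\quad}l}
\toprule
\stm & \qinf{\stm}{F} & \text{side-conditions}\\
\midrule
\kw{skip} & F\\
\vx:=\kw e & F[\vx:=\kw e]\\
\overline{\vq}\app\kw U & F[U]\\
\stm_1;\stm_2 & \multicolumn{2}{@{}l}{\qinf{\stm_1}{\qinf{\stm_2}{F}}}\\
\ite{\kw b}{\stm_1}{\stm_2} & X_\ell & \kw b\vdash\qinf{\stm_1}{F}\le X_\ell\\
 & & \neg\kw b\vdash\qinf{\stm_2}{F}\le X_\ell\\
\whl{\kw b}{\stm_1} & X_\ell & \kw b\vdash\qinf{\stm_1}{X_\ell}\le X_\ell\\
 & & \neg\kw b\vdash F\le X_\ell\\
\vx:=\kw{meas}(\vq) & X_\ell &
 \sum_{\epsilon:\,p_\epsilon\neq0}p_\epsilon\,F[\vx:=\epsilon][m_\epsilon]\le X_\ell\\
\bottomrule
\end{array}$
\caption{The symbolic transformer of~\cite{AMPP}, with its three cases for a
measurement written as one.}
\label{fig:qinf}
\end{figure}

By a \emph{polynomial} on states we mean a polynomial with real algebraic
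coefficients in the classical variables and in the real and imaginary parts of
the entries of $\rho$. An algebraic number is encoded by an integer polynomial
and an isolating interval, in binary.

\begin{definition}\label{def:infer}
Let $d\in\{1,2,\dots,\infty\}$ and let $f$ be a polynomial of degree at most
$d$. A \emph{solution of degree $d$} for $(\stm,f)$ assigns $f$ to $X$ and a
polynomial of degree at most $d$ to each $X_\ell$, such that on all real states
these polynomials are non-negative and the side-conditions of $\qinf{\stm}{X}$
hold. The set of pairs with such a solution is $\Inf_d$. The set $\Inf^{\N}_d$
is defined likewise, with integral states.
\end{definition}

The problem $\Inf_d$ is the one decided in the proof of~\cite[Theorem~4]{AMPP},
with the ranges of the classical variables made explicit. Once a solution is
fixed, we identify terms with the functions they denote. The side-conditions say
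that the term attached to the current program point does not increase in
expectation during one step. Induction on the number of steps gives the only
form of soundness that we need.

\begin{lemma}\label{lem:run}
Fix a solution and a substatement $\stm'$ with continuation $F$. If all runs of
$\stm'$ from a state $\zeta$ end in the state $\zeta'$ within a bounded number
of steps, then $\qinf{\stm'}{F}(\zeta)\ge F(\zeta')$.
\end{lemma}

\section{The complexity of inference}

\paragraph{Reminder on complexity over the reals.}
Let $\ETR$ be the set of true existential sentences over the ordered field $\R$.
Let $\SDP$ be the feasibility problem for linear matrix inequalities
$A_0+\sum_i x_iA_i\succeq0$ with rational symmetric $A_i$. For a problem $P$,
let $\Exp(P)$ be the class of languages that many-one reduce to $P$ in time
$2^{n^{O(1)}}$.

The class $\sER$ of~\cite{ZBL} equals nondeterministic exponential time on real
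RAMs~\cite{BDLZ}, and therefore equals $\Exp(\ETR)$. We write $\sAR$ for the
class of complements. Ramana~\cite{Ramana} showed that $\SDP$ reduces to its
complement in polynomial time, so $\Exp(\SDP)$ is closed under complement. We
have
\[
 \mathrm{EXP}\subseteq\Exp(\SDP)\subseteq\sER\cap\sAR,\qquad
 \mathrm{coNEXP}\subseteq\sAR\subseteq\mathrm{EXPSPACE}.
\]
Hardness for these classes refers to polynomial-time many-one reductions.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l}
\toprule
Problem & Complexity\\
\midrule
$\Inf_d$, for each $2\le d<\infty$ & $\sAR$-complete\\
$\Inf_1$, linear programs & $\Exp(\SDP)$-complete\\
$\Inf_1$, all programs & $\Exp(\SDP)$-hard, in $\sER\cap\sAR$\\
$\Inf_\infty$ & recursively enumerable, undecidable\\
$\Inf^{\N}_d$, for each $1\le d\le\infty$ & $\Sigma^0_2$-complete\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{Complexity of the inference problems.}\label{tab:main}
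\end{table}

\paragraph{Results.}
Our first main result concerns the existence of a solution. It follows from
Theorems~\ref{thm:upper}--\ref{thm:undec} and Lemma~\ref{lem:systems} below.

\begin{theorem}\label{thm:main}
The inference problems have the complexities listed in Table~\ref{tab:main}. The
lower bounds in the first three rows hold for $f=\vi$ and programs in which
$\vi$ is the only numerical variable and occurs only in the statement $\tick$.
\end{theorem}

The second concerns the size of a solution.

\begin{theorem}\label{thm:size}
There are constants $c,k_0$ with the following property. For all $d\ge1$ and
$k\ge\max(k_0,d^3)$ there is a program $\stm$ of size at most $ck$ such that
$(\stm,\vi)\in\Inf_d$, and every solution of degree $d$ has a coefficient of
absolute value at least $2^{2^{2^{dk-1}}}$.
\end{theorem}

A root of a non-zero integer polynomial exceeds its largest coefficient by at
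most $1$ in absolute value. Writing down a solution therefore takes time
$2^{2^{\Omega(dn)}}$ in the worst case. This matches the upper bound of the next
section.

\section{Upper bounds}\label{s:upper}

At each state, a side-condition is a linear inequality in the unknown
coefficients. The solutions thus form a convex set. After this set is cut down
to a large box, Helly's theorem shows that its emptiness is witnessed by
exponentially many states, which an existential sentence can guess.

\begin{theorem}\label{thm:upper}
Given $d<\infty$, a program of size $n$ and a polynomial $f$ of encoding length
$|f|$, let $s=|f|+\min\{2^{dn},(d+1)^{8^n}\}$. In time $s^{O(1)}$ one can
compute an existential sentence that is true over $\R$ iff there is no solution
of degree $d$. If there is a solution, one can be computed in time
$2^{s^{O(1)}}$.
\end{theorem}

Hence $\Inf_d\in\sAR$. Since $\ETR\in\mathrm{PSPACE}$~\cite{Canny}, space
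$s^{O(1)}$ suffices, which for a fixed program is polynomial in $d$. The same
proof covers the variants in which one also requires $\qinf{\stm}{X}\le g$ for a
given polynomial $g$ of degree at most $d$, or prescribes some of the $X_\ell$.

In degree one, each side-condition splits into a matrix inequality and a
classical condition in few variables.

\begin{theorem}\label{thm:upper1}
$\Inf_1$ is in $\sER$. For linear programs it is in $\Exp(\SDP)$.
\end{theorem}

\section{Lower bounds}\label{s:lower}

In this section, $d$ is finite and $f=\vi$. We describe the programs used in the
reductions. The proofs are in the Appendix.

\subsection{Guards as nondeterministic choice}
Let $\star$ be an expression of size $O(d^2)$ for the parity of $d+1$ Boolean
variables $\kw b_0,\dots,\kw b_d$ that are used nowhere else. We abbreviate
\begin{align*}
\kw{repeat}(\stm_1,\dots,\stm_r)\triangleq{}&
 \whl{\star}{\{}\kw{if}\star\kw{then}\ \stm_1\\[-1mm]
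 &\quad\kw{else}\ \kw{if}\star\kw{then}\ \stm_2\ \cdots\ \kw{else}\ \stm_r\},\\
\kw{assert}(\vq)\triangleq{}&\vx:=\kw{meas}(\vq);\ \whl{\vx}{\kw{skip}},\\
\kw{reset}(\vq)\triangleq{}&\vx:=\kw{meas}(\vq);\ \ite{\vx}{\vq\app\kw X}{\kw{skip}}.
\end{align*}
Polynomials of degree $d$ are uncorrelated with $\star$. For them, $\kw{repeat}$
is a loop whose branch and number of iterations are chosen by an adversary. Call
an assignment \emph{oblivious} if it does not depend on $\kw b_0,\dots,\kw b_d$.

\begin{lemma}\label{lem:choice}
\begin{enumerate}
\item The average of a solution of degree $d$ over $\kw b_0,\dots,\kw b_d$ is an
oblivious solution of degree $d$.
\item Let an oblivious solution assign $W$ to the loop of a $\kw{repeat}$ with
continuation $F$. Then, on all states,
\begin{equation}\label{eq:repeat}
 F\le W\qquad\text{and}\qquad \qinf{\stm_t}{W}\le W\quad(1\le t\le r).
\end{equation}
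Conversely, \eqref{eq:repeat} implies the side-conditions of this loop and of
its $r-1$ conditionals, if all of them are assigned $W$.
\item If \eqref{eq:repeat} holds and $\stm_t$ is a circuit $U$ of finite order,
then $W[U]=W$.
\end{enumerate}
\end{lemma}

Our lower bounds are thus about certificates. The true pre-expectations of the
programs below are trivial, because $\star$ is constant along each run.

\subsection{Succinct systems}
\begin{definition}
A \emph{succinct system} of width $k\ge2$ is a Boolean circuit that computes
$c(j,a,b)\in\{-1,0,1\}$ from $j,a,b\in\{0,1\}^k$. It defines the linear forms
\[
 L_j(\sigma)=\textstyle\sum_{a,b}c(j,a,b)\,\sigma_{ab}.
\]
The system is \emph{feasible} if all $L_j$ vanish at some density matrix
$\sigma$. It is \emph{purely feasible} if they all vanish at some
$\sigma=\psi\psi^\dagger$ with $\|\psi\|=1$.
\end{definition}

\begin{lemma}\label{lem:systems}
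Pure feasibility is $\sER$-hard, and feasibility is $\Exp(\SDP)$-hard.
\end{lemma}

Fix a succinct system and write
$c(j,a,b)=\frac12\sum_{r\in\{0,1\}}(-1)^{\gamma(j,a,b,r)}$ for a Boolean circuit
$\gamma$. We use $k$-qubit registers $A,B,J$, two qubits $\vr,\vo$, and work
qubits. The Toffoli gate has an exact Clifford+T circuit~\cite{NC}. With work
qubits in state $\ket0$, we can therefore apply the diagonal operator
$\Gamma=(-1)^\gamma$ to $J,A,B,\vr$, or a controlled version of it, and restore
the work qubits. The circuits below have size $O(k+|\gamma|)$.

\paragraph{Degree at least two.}
For a unit vector $\psi$, let $\rho_\psi$ be the pure state with $\psi$ in $A$,
the conjugate $\overline\psi$ in $B$, and $\ket0$ elsewhere. Let $V$ be the
circuit that applies Hadamard gates to $J,\vr$, then $\Gamma$, then Hadamard
gates to $A,B,\vr$, and finally flips $\vo$ if $A,B,\vr$ are all zero. Let
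$\rej(\rho)$ be the probability that $\vo$ is $1$ in $V\rho V^\dagger$. On input
$\rho_\psi$, the amplitude of $J=j$, $A=B=\vr=0$ is
$2^{-3k/2}L_j(\psi\psi^\dagger)$. Hence
\begin{equation}\label{eq:rej}
 \rej(\rho_\psi)=8^{-k}\textstyle\sum_j|L_j(\psi\psi^\dagger)|^2 .
\end{equation}
On $k$ qubits, let $U_1,U_2$ be $\kw H$ and $\kw T$ on the first qubit, $U_3$ be
$\kw{CNOT}$ on the first two, and $U_4$ be the cyclic shift of the qubits. Let
$G_t$ apply $U_t$ to $A$ and $\overline{U_t}$ to $B$; note that
$\overline{\kw T}=\kw T^7$. We set
\begin{align*}
 \kw{final}&\triangleq V;\ \kw{assert}(\vo);\
    \kw{reset}(\vq)\text{ for every qubit }\vq;\ \vx:=\kw{ff},\\
 \kw{Pure}&\triangleq\kw{repeat}\bigl(G_1,G_2,G_3,G_4,\ \{\tick;\ \kw{final}\}\bigr).
\end{align*}
The adversary can approach any $\rho_\psi$ at no cost, and can then increment
$\vi$ for as long as the test accepts. The states $\rho_\psi$ are the zeros of a
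non-negative quadratic polynomial, which is why degree two suffices.

\paragraph{Degree one.}
Let $E$ apply Hadamard gates to $J,B,\vr,\vo$. For a density matrix $\sigma$ on
$A$, let $\rho^\sigma=E(\sigma\otimes\ket0\bra0)E$. Let $V'$ be the following
Hadamard test: controlled by $\vo$, apply $\Gamma$ and swap $A$ with $B$; then
apply $\kw H$ to $\vo$. Let $\pi_{j\epsilon}(\rho)$ be the probability that
$J=j$ and $\vo=\epsilon$ in $\rho$. For fixed $j,r$, and $\ket+$ the uniform
superposition, we have
$\bra{b,+}\,\mathrm{SWAP}\,\Gamma\,\ket{a,+}=2^{-k}(-1)^{\gamma(j,a,b,r)}$.
Consequently,
\begin{equation}\label{eq:had}
 \pi_{j\epsilon}(\rho^\sigma)=2^{-k-1},\qquad
 \pi_{j\epsilon}(V'\rho^\sigma V'^\dagger)
   =2^{-k-1}\bigl(1+(-1)^\epsilon2^{-k}\re L_j(\sigma)\bigr).
\end{equation}
Let $\vq_1,\dots,\vq_m$ be the qubits outside $A$. The program $\kw{Mixed}$ is
the $\kw{repeat}$ with one branch $\vq\app\kw Z$ for every qubit, one branch
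$\vq\app\kw X$ for every qubit outside $J,\vo$, and the last branch
\[
 \tick;\ E;\ \kw{assert}(\vq_1);\dots;\kw{assert}(\vq_m);\ E;\ V'.
\]

\begin{theorem}\label{thm:red}
For $d\ge2$, we have $(\kw{Pure},\vi)\in\Inf_d$ iff the system is not purely
feasible. For $d=1$, we have $(\kw{Mixed},\vi)\in\Inf_1$ iff the system is not
feasible.
\end{theorem}

For Theorem~\ref{thm:size}, we insert into $\kw{Pure}$ an inner loop that
changes signs in $4d$ blocks of $\psi$. The polynomial of this loop must contain
a $4d$-linear form, whose coefficients leave room for $2^{(4d-1)k}$ successive
squarings.

\subsection{Limits of decidability}
The remaining rows of Table~\ref{tab:main} need no qubits.

\begin{theorem}\label{thm:undec}
$\Inf^{\N}_d$ is $\Sigma^0_2$-complete for every $1\le d\le\infty$. The problem
$\Inf_\infty$ is recursively enumerable and undecidable.
\end{theorem}

\section{Conclusion and future work}
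Polynomial inference for quantum programs is $\sAR$-complete in every degree
$d\ge2$, and the double-exponential cost of producing a certificate cannot be
avoided. A restriction to degree two therefore does not lower the complexity
class of exact inference. A restriction to degree one does, unless $\sER=\sAR$.

Two gaps remain. For degree one and programs that multiply variables, we have
not shown membership in $\Exp(\SDP)$. Also, Theorem~\ref{thm:size} gives the
optimal dependence on $d$ only for $d=O(n^{1/3})$. Some restriction is needed
there, since Theorem~\ref{thm:upper} gives a smaller bound for very large $d$.

\appendix

\section{Proofs from Section~\ref{s:upper}}

Eliminating one block of quantifiers and then computing sample points gives the
following standard bound.

\begin{proposition}[{\cite[Chapters 13 and 14]{BPR}}]\label{prop:ball}
There is a polynomial $q$ with the following property. Let $K\subseteq\R^N$ be
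non-empty and defined by a formula of length $l$ in the language of ordered
rings with one block of quantifiers. Then an algebraic point of $K$ whose
coordinates have absolute value at most $2^{2^{q(l)}}$ can be computed in time
$2^{q(l)}$.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:upper}]
Let $c\in\R^N$ collect the coefficients of the polynomials assigned to $X$ and
to the $X_\ell$. A state has at most $v_0=n+2\cdot4^n$ coordinates, so
\[
 N\le(n+1)\min\{(v_0+1)^d,(d+1)^{v_0}\}=s^{O(1)}.
\]
At a fixed state, each requirement of Definition~\ref{def:infer} is an
inequality $u\cdot c\ge v$; we count $X=f$ as two inequalities. Let
$T\subseteq\R^{N+1}$ be the set of all pairs $(u,v)$ that arise from a
requirement and a real state satisfying its guard.

The set $T$ has an existential definition of length $s^{O(1)}$. The formula
guesses a state, with $\rho=EE^\dagger$ and $\tr\rho=1$, selects a requirement
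and checks its guard. The left-hand side of a side-condition is an unknown
followed by at most $n$ updates, or a weighted sum of two such terms. The
formula guesses all intermediate states and checks each update. It treats
truncated subtraction and Boolean values by case distinction, and a measurement
with $p_\epsilon\ne0$ by the equation
$p_\epsilon\rho'=M_\epsilon\rho M_\epsilon$. It fixes $\sqrt2$ and the
coefficients of $f$ by their defining polynomials and intervals. Finally, it
evaluates the monomials that make up $u$ and $v$.

The set $K=\{c\mid u\cdot c\ge v\text{ for all }(u,v)\in T\}$ thus has a
universal definition of length $s^{O(1)}$, and the solutions are its algebraic
points. Proposition~\ref{prop:ball} gives the last claim of the theorem. It also
gives $R=2^{2^e}$, with $e=s^{O(1)}$, such that a solution exists iff $K$ meets
the box $Q=[-R,R]^N$.

We claim that $K\cap Q=\emptyset$ iff there are
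$(u_0,v_0),\dots,(u_N,v_N)\in T$ and $\lambda_0,\dots,\lambda_N\ge0$ with
\begin{equation}\label{eq:farkas}
 \textstyle\sum_t\lambda_tv_t>R\,\bigl\|\sum_t\lambda_tu_t\bigr\|_1 .
\end{equation}
A point $c\in K\cap Q$ contradicts \eqref{eq:farkas}, because
$\sum_t\lambda_tv_t\le(\sum_t\lambda_tu_t)\cdot c$. Conversely, let
$K\cap Q=\emptyset$. The sets $\{c\in Q\mid u\cdot c\ge v\}$ are compact and
convex, so by Helly's theorem $N+1$ of them have empty intersection. For these,
$\min_{c\in Q}\max_t(v_t-u_t\cdot c)>0$. By the minimax theorem, some
probability vector $\lambda$ satisfies
$\min_{c\in Q}\sum_t\lambda_t(v_t-u_t\cdot c)>0$, which is \eqref{eq:farkas}.

The required sentence consists of $N+1$ copies of the definition of $T$, a
definition of $R$ by $e$ squarings, and \eqref{eq:farkas}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper1}]
Let $y$ and $x$ be the vectors of numerical and Boolean values. On states, a
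polynomial of degree at most one has the form
$a_\ell\cdot y+b_\ell\cdot x+\tr(H_\ell\rho)$ with $H_\ell$ Hermitian. We take
the $a_\ell,b_\ell,H_\ell$ as unknowns. We also introduce one unknown for each
coefficient of $f$, constrained to equal that coefficient.

Consider a side-condition with $X_\ell$ on the right and $X_{\ell'}$ on the
left. Non-negativity is treated in the same way, with left-hand side $0$.
Numerical expressions contain no Boolean variables. Hence the final numerical
values $e(y)$, and the results of all comparisons, depend on $y$ alone. Fix $x$.
For each comparison and subtraction in the guard and the updates, fix also the
sign of the difference of its operands. There are at most $6^n$ such cases. Each
defines a set $D$ of vectors $y$ on which $e$ is a polynomial map, and on which
the guard and the final Boolean values for each measurement outcome are
constant.

Discard the cases with a false guard. Since
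$p_\epsilon m_\epsilon(\rho)=M_\epsilon\rho M_\epsilon$, each other case reads
\[
 a_\ell\cdot y-a_{\ell'}\cdot e(y)+\tr(G\rho)\ge0
 \qquad\text{for all $y\in D$ and all $\rho$}.
\]
Here $G$ is Hermitian, and its real and imaginary parts are linear in the
unknowns with coefficients in $\mathbb Q(\sqrt2)$. Taking for $t$ the least
eigenvalue of $G$, we see that this holds iff there is $t\in\R$ with
\begin{equation}\label{eq:split}
 G\succeq tI\qquad\text{and}\qquad
 \forall y\in D.\ \ a_\ell\cdot y-a_{\ell'}\cdot e(y)+t\ge0 .
\end{equation}
The first condition is existential. The second has $O(n)$ variables, and its
degrees and bit sizes are $2^{O(n)}$. Its quantifiers can be eliminated in time
$2^{n^{O(1)}}$~\cite[Chapter~14]{BPR}. This proves $\Inf_1\in\Exp(\ETR)$.

For a linear program, $e$ is affine on $D$, and $D$ is given by weak and strict
linear inequalities. We discard the empty sets $D$ and replace the others by
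their closures. Farkas' lemma then turns the second condition of
\eqref{eq:split} into linear constraints with additional unknowns. The result is
a linear matrix inequality of exponential size, which we make real by splitting
into real and imaginary parts.

It remains to express $w'=\theta w$ with rational data, for an algebraic
constant $\theta$. Writing $w$ as a difference, we may assume $w\ge0$. Let
$\theta$ be the only root in $[l,u]$, $l<u$, of an integer polynomial $P$ of
degree $r$. Then $w'=\theta w$ iff $w=\mu_0$ and $w'=\mu_1$, where
$\mu_0,\dots,\mu_{2r}$ are the moments of a non-negative measure on $[l,u]$ with
$\int P^2=0$. The last equation is linear in the $\mu_i$. Moreover,
$\mu_0,\dots,\mu_{2r}$ are the moments of a non-negative measure on $[l,u]$ iff
\[
 (\mu_{i+j})_{0\le i,j\le r}\succeq0\quad\text{and}\quad
 \bigl((l+u)\mu_{i+j+1}-lu\,\mu_{i+j}-\mu_{i+j+2}\bigr)_{0\le i,j<r}\succeq0,
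\]
see~\cite[Chapter~10]{Schm}. \qed
\end{proof}

\section{Proofs from Section~\ref{s:lower}}

\subsection{Preliminaries}

\begin{proof}[of Lemma~\ref{lem:choice}]
A monomial of degree at most $d$ omits some $\kw b_t$, and flipping $\kw b_t$
exchanges the even and the odd assignments. So a polynomial of degree at most
$d$ has the same average over the even, over the odd, and over all assignments.
No update reads or writes the $\kw b_t$. Averaging each side-condition over the
assignments allowed by its guard gives the first claim.

For an oblivious assignment, the guards $\star$ and $\neg\star$ can be dropped.
Chaining the resulting inequalities gives \eqref{eq:repeat}, and the converse is
immediate. Finally, if $U^e=I$ then $W\ge W[U]\ge\dots\ge W[U^e]=W$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:systems}]
Consider first an explicit problem (M): given integer matrices $A_j$, is there a
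real symmetric $\tau\succeq0$ of trace $1$ with
$\sum_{a,b}(A_j)_{ab}\tau_{ab}=0$ for all $j$? Let (P) be the same problem with
$\tau$ of rank one.

$\ETR$ reduces to (P) in polynomial time. Indeed, it reduces to deciding whether
integer polynomials of degree at most two have a common zero in the unit
ball~\cite[Lemma~3.9]{Schaefer}. Homogenize them to quadratic forms with a
variable $x_0$, and add the equation $x_0^2=y^2+\sum_{i\ge1}x_i^2$ for a new
variable $y$.

$\SDP$ reduces to (M) in polynomial time. By Proposition~\ref{prop:ball}, a
feasible instance has a solution bounded by $2^{2^e}$, with $e$ polynomial in
its size. So an instance is feasible iff the system
\[
 t_eA_0+\textstyle\sum_ix_iA_i\succeq0,\quad t_0=\frac12,\quad
 t_l^2\le t_{l+1}\ \ (l<e),\quad |x_i|\le1,\quad|t_l|\le1
\]
is feasible. This system is one block-diagonal linear matrix inequality.
Homogenizing it with $x_0$ gives a rational linear space of matrices. Because of
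the blocks $x_0\pm x_i$ and $x_0\pm t_l$, every non-zero positive semidefinite
element has $x_0>0$. Describing the space by equations gives an instance of (M).

Now let a language reduce to (M) or (P) in exponential time. By padding, the
instance consists of $N$ matrices of order $N$ with entries of absolute value
below $2^N$, where $N=2^{n^{O(1)}}$ depends only on the input length. One of its
equations forces the padded diagonal entries of $\tau$ to vanish. We drop the
condition $\tr\tau=1$ and introduce non-negative scalar unknowns
\[
 e=\tr\tau,\qquad w_{abl}^{\pm}=2^{-l}(e\pm\tau_{ab})\in[0,e]\qquad(1\le l\le N),
\]
defined by successive halving. Expanding the entries of $2^{-N}A_j$ in binary
turns the $j$th equation into
$\sum_\iota\beta_{j\iota}w_\iota=\sum_\iota\beta'_{j\iota}w_\iota$. Here $\iota$
ranges over the tuples $(a,b,l,\pm)$, and the bits
$\beta_{j\iota},\beta'_{j\iota}$ are computable in exponential time.

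By the Cook--Levin construction, these bits are the values of designated gates
in a circuit of exponential size over $0,1,\neg,\wedge$, whose gates and wires
are computable in polynomial time from the input and their indices. Give each
gate a non-negative unknown $z$. We impose $z=0$ or $z=e$ for a constant,
$z=e-z_1$ for a negation, and
\[
 z\le z_1,\qquad z\le z_2,\qquad z\ge z_1+z_2-e
\]
for a conjunction. If $z_1=\beta e$ for a bit $\beta$ and $z_2\in[0,e]$, these
inequalities are equivalent to $z=\beta z_2$. So each gate receives $e$ times
its value, and the same inequalities define the products
$\beta_{j\iota}w_\iota$ and $\beta'_{j\iota}w_\iota$.

With slack variables and copies of unknowns, all constraints become homogeneous
linear equations whose coefficients lie in $\{-1,0,1\}$ and are computable in
polynomial time. If $\tau=0$, all scalar unknowns vanish. Now regard $\tau$ as a
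principal block of $\sigma$, and each scalar unknown as a diagonal entry of
$\sigma$ outside this block. Add the equations $\tau_{ab}=\tau_{ba}$, and one
equation stating that the unused diagonal entries sum to zero. This is a
succinct system.

A solution $\sigma$ has $\tau\neq0$, and $\tau/\tr\tau$ solves the explicit
instance. It has rank one if $\sigma$ has. Conversely, let $\tau$ solve the
explicit instance and let $z$ be the vector of scalar values. Then
$\tau\oplus\operatorname{diag}(z)$, normalized, solves the system. If
$\tau=\varphi\varphi^{T}$, so does $\psi\psi^\dagger$ for the normalization
$\psi$ of $(\varphi,\sqrt z)$. \qed
\end{proof}

\begin{lemma}\label{lem:compact}
Let $g$ and $\nu\ge0$ be continuous on a compact set, with $g<0$ at every zero
of $\nu$. Then $g\le\Lambda\nu$ for all sufficiently large $\Lambda$.
\end{lemma}
\begin{proof}
On the compact set $\{g\ge0\}$, the function $\nu$ is bounded away from $0$.
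\qed
\end{proof}

Let $\rho_A,\rho_B,\rho_R$ be the reduced states of $\rho$ on $A$, on $B$, and
on the remaining qubits. We use the quadratic polynomials
\[
 \Delta(\rho)=2-\tr(\rho_A\overline{\rho_B})-\bra0\rho_R\ket0,\qquad
 W_C=\vi+C\,(1+\Delta)\quad(C\in\N).
\]

\begin{lemma}\label{lem:delta}
We have $0\le\Delta(\rho)\le5(1-\bra0\rho\ket0)$. The zeros of $\Delta$ are
exactly the states $\rho_\psi$, and $\Delta$ is invariant under
$U\otimes\overline U$ on $A,B$ for every unitary $U$.
\end{lemma}
\begin{proof}
Let $\theta=\rho_A$ and $\theta'=\overline{\rho_B}$. The operator
$U\otimes\overline U$ conjugates both by $U$, which gives invariance. By
Cauchy--Schwarz, $\tr(\theta\theta')\le1$, with equality iff $\theta=\theta'$ is
pure. A state with pure marginals is their product. This gives the lower bound
and the zeros.

Let $p=\bra0\rho\ket0$ and $P=\ket0\bra0$. Each of $\theta_{00}$, $\theta'_{00}$
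and $\bra0\rho_R\ket0$ is at least $p$. Hence $\theta-P$ and $\theta'-P$ have
squared Frobenius norm at most $2(1-p)$, and
\[
 \tr(\theta\theta')=\theta_{00}+\theta'_{00}-1+\tr\bigl((\theta-P)(\theta'-P)\bigr)
 \ge1-4(1-p).
\]
The upper bound follows. \qed
\end{proof}

\begin{lemma}\label{lem:final}
For the continuation $W_C$, the labels in $\kw{final}$ can be assigned
non-negative polynomials of degree at most two such that their side-conditions
hold and $\qinf{\kw{final}}{W_C}=\vi+C(1-\rej)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delta}, $W_C\le\vi+\tr(H_0\rho)$ for $H_0=C(6I-5\ket0\bra0)$.
Consider a $\kw{reset}$ whose continuation is at most $\vi+\tr(H\rho)$ with
$H\succeq0$. To its conditional we assign
\[
 \vi+\vx\tr(\kw XH\kw X\rho)+(1-\vx)\tr(H\rho),
\]
and to its measurement $\vi+\tr(H'\rho)$, where
$H'=M_0HM_0+M_1\kw XH\kw XM_1\succeq0$. The side-conditions hold, and
$H\mapsto H'$ is the adjoint of the channel that resets the qubit. Going
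backwards through all resets, we arrive at $\vi+\bra0H_0\ket0=\vi+C$. To the
loop of $\kw{assert}(\vo)$ we assign $\vi+C(1-\vx)$, and to its measurement
$\vi+Cp_0$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}
By Lemma~\ref{lem:choice}, it suffices to consider oblivious solutions. We write
states as $(i,x,\rho)$.

\paragraph{Case $d\ge2$.}
Suppose that the system is not purely feasible. By \eqref{eq:rej} and
Lemma~\ref{lem:delta}, the function $\Delta+\rej$ has no zero. Choose $C$ with
$C(\Delta+\rej)\ge1$ and assign $W_C$ to the loop. Then $\vi\le W_C$ and
$W_C[G_t]=W_C$. By Lemma~\ref{lem:final}, the last branch yields
$\vi+1+C(1-\rej)\le W_C$. So \eqref{eq:repeat} holds and we have a solution.

Conversely, let a solution assign $W$ to the loop. It is invariant under
$G_1,\dots,G_4$. The gates $U_1,\dots,U_4$ generate all circuits over
$\kw H,\kw T,\kw{CNOT}$, and these are dense in the unitary group up to a
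phase~\cite[Sect.~4.5]{NC}. By continuity,
\begin{equation}\label{eq:w}
 w(i)\triangleq W(i,0,\rho_\psi)\text{ does not depend on }\psi,
 \qquad\text{and}\qquad w(i)\ge i .
\end{equation}
Suppose that $\psi\psi^\dagger$ solves the system. Then all runs of the last
branch from $(i,0,\rho_\psi)$ end in $(i+1,0,\rho_{\ket0})$.
Lemma~\ref{lem:run} gives $w(i)\ge w(i+1)$. Hence $w(0)\ge i$ for all $i\in\N$,
which is absurd.

\paragraph{Case $d=1$.}
Let a solution assign $W=a\vi+b\vx+\tr(H\rho)$ to the loop. From $W\ge\vi$ we
get $a\ge1$. The matrix $H$ commutes with the Pauli gates of the program. Hence
$\tr(H\rho)=\sum_{j,\epsilon}h_{j\epsilon}\pi_{j\epsilon}(\rho)$, where the
$h_{j\epsilon}\ge0$ are values of $W$ at basis states with $i=x=0$. For every
density matrix $\sigma$, the last branch takes $(0,0,\rho^\sigma)$ to
$(1,0,V'\rho^\sigma V'^\dagger)$. Lemma~\ref{lem:run} and \eqref{eq:had} give
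\begin{equation}\label{eq:gap}
 1\le a\le\max_{j,\epsilon}h_{j\epsilon}\cdot\max_j|L_j(\sigma)| .
\end{equation}
So the system is not feasible.

Conversely, suppose that it is not feasible. The vectors $(\re L_j(\sigma))_j$
form a compact convex set. This set avoids $0$, since
$\re L_j(\sigma)=L_j(\re\sigma)$ and the entrywise real part of a density matrix
is a density matrix. So there are rationals $y_j$ with
$\sum_jy_j\re L_j(\sigma)\le-2\cdot4^k$ for all $\sigma$. Let
$h=\sum_{j,\epsilon}(-1)^\epsilon y_j\pi_{j\epsilon}$. By \eqref{eq:had},
$h(\rho^\sigma)=0$ and $h(V'\rho^\sigma V'^\dagger)\le-2$.

For $\Lambda\in\N$, let $C=m\Lambda+\max_j|y_j|$ and assign $W=\vi+C+h$ to the
loop. It dominates $\vi$ and is invariant under the Pauli branches. For an
$\kw{assert}$ with continuation $F$, assign $F-\Lambda\vx$ to its loop and
$F[\rho\mapsto M_0\rho M_0+M_1\rho M_1]-\Lambda p_1$ to its measurement. As $F$
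is affine and independent of $\vx$, the side-conditions hold. Each of the $m$
assertions lowers the minimum by at most $\Lambda$, so all these polynomials are
non-negative.

The last branch then yields $\vi+1+C+g-\Lambda\nu$. Here $\nu(\rho)$ is the
expected number of ones among $\vq_1,\dots,\vq_m$ in $E\rho E$, and $g$ is an
affine function that does not depend on $\Lambda$. The zeros of $\nu$ are the
states $\rho^\sigma$, where $g=h(V'\rho^\sigma V'^\dagger)\le-2$ and $h=0$. By
Lemma~\ref{lem:compact}, $1+g-h\le\Lambda\nu$ for large $\Lambda$. This is the
remaining inequality of \eqref{eq:repeat}. \qed

\subsection{Proof of Theorem~\ref{thm:undec}}

\paragraph{Case $\Inf^{\N}_d$.}
Assignments and integral states are finite objects, and the requirements at one
state are decidable. This gives membership in $\Sigma^0_2$.

Finiteness of a recursively enumerable set $S\subseteq\N$ is
$\Sigma^0_2$-complete~\cite{Soare}. From an index of $S$ one can compute
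polynomials $P,Q$ over $\N$ such that $y\in S$ iff $P(y,\bar z)=Q(y,\bar z)$ for
some tuple $\bar z$ over $\N$~\cite{Mat}. Consider the program
\[
 \kw{search};\ \ite{P(\kw y,\bar{\kw z})=Q(\kw y,\bar{\kw z})}{\vi:=\kw y}{\vi:=0},
\]
where the classical statement $\kw{search}$ reads an input $w$ and searches for
$y\ge2^w$ and $\bar z$ with $P(y,\bar z)=Q(y,\bar z)$. If $S$ is finite,
assigning the constant $\max(S\cup\{0\})$ to every label is a solution. If $S$
is infinite, the program always terminates with $\vi\ge2^w$. Under a solution,
the term of the whole program would be a polynomial composed with finitely many
assignments, hence polynomially bounded in $w$. This contradicts
Lemma~\ref{lem:run}.

Checking a given assignment is undecidable as well: assigning $0$ to every label
is a solution iff $S\subseteq\{0\}$.

\paragraph{Case $\Inf_\infty$.}
Trying all degrees with Theorem~\ref{thm:upper} shows recursive enumerability.
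Let $Q_1,\dots,Q_r$ be disjoint closed unit squares with integer corners, and
let $f_1,\dots,f_r$ be rational affine maps of the plane. It is undecidable
whether the partial map that equals $f_t$ on $Q_t$ has an infinite
orbit~\cite{Kari}. After an integer translation, all $Q_t$ and $f_t(Q_t)$ lie in
the positive quadrant.

We now take for $\star$ the test $\kw y=0$, for a fresh numerical variable
$\kw y$. By continuity, a side-condition guarded by $\neg\star$ also holds at
$\kw y=0$. So Lemma~\ref{lem:choice} holds in every degree, with restriction to
$\kw y=0$ in place of averaging. Let $q$ be a common denominator of the
coefficients of the $f_t$. Take the $\kw{repeat}$ whose $t$th branch is
\[
 \whl{\neg(q\times\kw h=1\wedge(\kw u,\kw v)\in Q_t)}{\kw{skip}};\quad
 \tick;\quad(\kw u,\kw v):=f_t(\kw u,\kw v).
\]
The last assignment is expressed with $\kw h=1/q$ and one temporary variable.
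Along an infinite orbit, the polynomial of the outer loop would never increase
and would always dominate $\vi$. In that case there is no solution.

Suppose that there is no infinite orbit. By compactness, there is $K$ such that
no point can be iterated $K$ times. Given $z\in\R^2$ and a word $t_1\cdots t_l$,
let $z_1=z$ and $z_{j+1}=f_{t_j}(z_j)$. Call
$\sum_{j\le l}(1-\Lambda\operatorname{dist}(z_j,Q_{t_j}))$ the score of the word
at $z$. For $l=K$, the sum of the distances is a positive continuous function of
$z$ that tends to infinity with $\|z\|$. We can therefore fix $\Lambda$ such
that all words of length $K$ have score at most $0$ everywhere.

Let $R(z)$ be the largest score of a word of length less than $K$. The empty
word has score $0$, so allowing length $K$ does not change $R$. Hence $R$ is
continuous, $R\ge0$, and $R(z)\ge1+R(f_t(z))$ on $Q_t$. By Weierstrass' theorem
applied to $\sqrt{2R}$, there is a rational polynomial $P$ with
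$|P^2-2R|\le\frac12$ on all $Q_t$ and $f_t(Q_t)$. Then $P(z)^2\ge1+P(f_t(z))^2$
on $Q_t$, and assigning $\vi+P(\kw u,\kw v)^2$ to every label is a solution.
\qed

\section{Proof of Theorem~\ref{thm:size}}

All implied constants in this section are absolute. A polynomial of degree at
most $d$ for a program of size $O(k)$ has $2^{O(dk)}$ monomials. By
Lemma~\ref{lem:choice}, it is therefore enough to find a program of size $O(k)$
that has a solution, and for which every oblivious solution takes a value of at
least $2^{2^{2^{dk}-1}-O(dk)}$ at some state with $i=0$.

\subsection{Degree one}
Let $N=2^k$, and take $\kw{Mixed}$ for the system
\[
 L_0=\sigma_{00}-\sigma_{01}-\sigma_{10},\quad
 L_j=\sigma_{jj}-\sigma_{0,j+1}\ \ (0<j<N-1),\quad
 L_{N-1}=\sigma_{N-1,N-1}.
\]
The system has a circuit of size $O(k)$. A zero on the diagonal of a density
matrix forces a zero row and column, so downward induction on $j$ shows that the
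system is not feasible. By Theorem~\ref{thm:red}, a solution exists.

Let $u_0=1$ and $u_j=2^{-2^{j-1}}$ for $j\ge1$. At $\sigma=uu^T/\|u\|^2$ all
forms vanish except $L_{N-1}$, which is at most $2^{-2^{N-1}}$. By
\eqref{eq:gap}, every oblivious solution takes a value
$h_{j\epsilon}\ge2^{2^{N-1}}$.

\subsection{Degree at least two}

\paragraph{A long chain of squarings.}
Let $D=4d$ and $N=2^{k(D-1)}$. Let $g_0,\dots,g_{N-1}$ be the reflected Gray
code on $k(D-1)$ bits, and cut each $g_p$ into blocks $g_p^1,\dots,g_p^{D-1}$ of
$k$ bits. Consecutive words differ in exactly one block. Write $e_a$ for the
standard basis vectors of $\R^{2^k}$. For $p<N-1$, define
$z(p;\alpha,\beta,\alpha',\beta')=(z^1,\dots,z^D)$ by
$z^D=\alpha'e_0+\beta'e_1$ and, for $t<D$,
\[
 z^t=\begin{cases}
  e_{g_p^t}&\text{if }g_p^t=g_{p+1}^t,\\
  \alpha\,e_{g_p^t}+\beta\,e_{g_{p+1}^t}&\text{otherwise.}
 \end{cases}
\]
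Let $Y$ be the compact set of the points of the three types
\[
 z(p;\alpha,\beta,\alpha,\beta)\ \text{ with }\alpha^2+\beta^2=1,\qquad
 z(p;1,-1,1,0),\qquad z(0;1,0,-1,\tfrac18).
\]
For a $D$-linear form $F$, let $u_p$ and $v_p$ be its values at
$(e_{g_p^1},\dots,e_{g_p^{D-1}},e_0)$ and at
$(e_{g_p^1},\dots,e_{g_p^{D-1}},e_1)$. These are distinct coefficients of $F$.
On the three types of points, $F$ takes the values
\[
 \alpha^2u_p+\alpha\beta(v_p+u_{p+1})+\beta^2v_{p+1},\qquad
 u_p-u_{p+1},\qquad \tfrac18v_0-u_0 .
\]
We draw two conclusions.
\begin{enumerate}
\item[(a)] \emph{Some rational $F$ is positive on $Y$.} Take $u_p=N-p$ and
$v_0=9N$, and choose each $v_{p+1}$ large enough.
\item[(b)] \emph{If $F\ge1$ on $Y$, then $\max_YF\ge2^{2^{N-2}}$.} Indeed,
$1\le u_p\le u_0$ for $p\le N-2$, all $v_p$ are positive, and $v_0\ge8u_0$. For
$p\le N-3$, the discriminant gives
$4u_0v_{p+1}\ge(v_p+u_{p+1})^2\ge v_p^2$. So $r_p=v_p/(4u_0)$ satisfies
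$r_0\ge2$ and $r_{p+1}\ge r_p^2$. Hence
$F(z(N-3;0,1,0,1))=v_{N-2}\ge2^{2^{N-2}}$.
\end{enumerate}

\paragraph{A succinct system for $Y$.}
We describe $Y$ by quadratic equations with auxiliary unknowns in $[-1,1]$. For
$t<D$, take vectors $\xi^t,\eta^t\in\R^{2^k}$. The equations
$(\xi_a^t)^2=\xi_a^t$ and $\sum_a\xi^t_a=1$, and the same for $\eta^t$, force
them to be basis vectors. The $l$th bit of the index of $\xi^t$ is
$\sum_a\mathrm{bit}_l(a)\,\xi^t_a$, and likewise for $\eta^t$.

A Boolean circuit reads these bits, and three further bits that select a type.
It checks that they spell a pair $g_p,g_{p+1}$, with $p=0$ for the third type,
and it outputs bits $s_t$ telling whether block $t$ changes. We describe its
gates by equations $w=w_1w_2$ and $w=1-w_1$. A constant number of equations
constrain $\alpha,\beta,\alpha',\beta'$ according to the type. We add
\[
 \lambda_t=1-s_t+s_t\alpha,\quad \mu_t=s_t\beta,\quad
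 z^t_a=\lambda_t\xi^t_a+\mu_t\eta^t_a,\quad z^D=\alpha'e_0+\beta'e_1 ,
\]
and, for every unknown $w$ so far, a new unknown $w'$ with $w^2+w'^2=1$. Using
copies, we keep all coefficients in $\{-1,0,1\}$. We homogenize with one more
unknown, which is then non-zero in every non-zero real solution. We replace each
product of two unknowns by an entry $\sigma_{ab}$, require
$\sigma_{ab}=\sigma_{ba}$, and force the unused diagonal entries to vanish.

Unknowns and equations are indexed by a constant number of fields of $O(k)$
bits, and the coordinates of each $z^t$ are marked by a tag of $O(\log d)$ bits.
The Boolean circuit above performs a computation of length $(dk)^{O(1)}$. By the
Cook--Levin construction, its wiring is computed by a circuit of size
$(\log dk)^{O(1)}$. A coefficient $c(j,a,b)$ is determined by a constant number
of comparisons of fields, bit selections and calls to the wiring circuit. So the
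system has width and size $O(k)$.

Up to a phase, its pure solutions form a compact set $\Psi$ of real unit vectors
$\psi=\kappa^{-1}(1,z,\text{auxiliary values})$, where $z$ ranges over $Y$ and
$1\le\kappa\le2^{O(k)}$. We apply a $D$-linear form to a real vector $\psi$
through its $z$-coordinates, so that $F(\psi)=\kappa^{-D}F(z)$ on $\Psi$.

\paragraph{The program.}
Let $S_t$ be the diagonal unitary that negates the coordinates of $z^t$. Up to
$\kw X$ gates, it is a multiply controlled $\kw Z$ gate on the tag. It has an
exact circuit of size $O(\log d)$ that borrows other qubits in an arbitrary
state and restores them~\cite[Sect.~7]{Barenco}. Let $N_t$ apply $S_t$ to both
$A$ and $B$. The program is $\kw{repeat}(G_1,G_2,G_3,G_4,\kw{body})$, where
\begin{align*}
 \kw{body}\triangleq{}&\tick;\ V;\ \kw{assert}(\vo);\ V^\dagger;\\
 &\kw{repeat}(N_1N_2,\dots,N_1N_D);\ N_1;\ \kw{final}.
\end{align*}
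Its size is $O(k+d^3)=O(k)$.

\paragraph{A solution exists.}
By (a) and compactness, there is a rational $D$-linear form $F$ with $F\ge2$ on
$\Psi$. Split each of its monomials into $d$ products
$\psi_a\psi_b\psi_{a'}\psi_{b'}$, and replace each product by
$\re\bra{a,b,0}\rho\ket{a',b',0}$. This gives a polynomial $\tilde F$ of degree
$d$ with $\tilde F(\rho_\psi)=F(\psi)$ for real $\psi$. Each monomial has
exactly one index in each block, so $\tilde F[N_t]=-\tilde F$.

The zeros of $\Delta+\rej$ are the $\rho_\psi$ with $\psi\in\Psi$. By
Lemma~\ref{lem:compact}, we can fix $\Lambda\in\N$ with
$-\tilde F\le\Lambda(\Delta+\rej)$. Let $h=\Lambda\Delta-\tilde F$, and let
$C\ge\max(1,\Lambda,2\max|h|)$ be an integer. We assign $W_C$ to the outer loop,
use Lemma~\ref{lem:final} for $\kw{final}$, and assign $W'=\vi+C+h$ to the inner
loop. Then $W'$ is invariant under each $N_1N_t$. The exit condition of the
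inner loop, composed with $N_1$, is $-\tilde F\le\Lambda\Delta+C\,\rej$, which
holds.

To the loop of the first $\kw{assert}$ we assign $W'[V^\dagger]-\frac C2\vx$,
and to its measurement $(W_C-1)[V^\dagger]$. Both are non-negative, and
$\qinf{\kw{body}}{W_C}=W_C$. It remains to check the side-condition of this
measurement. At the quantum state $\rho'=V\rho V^\dagger$ it reads
\[
 1+g(\rho)\le C\Delta(\rho)+\tfrac C2\,\rej(\rho),\qquad
 g(\rho)\triangleq\sum_{\epsilon:\,p_\epsilon(\rho')\ne0}
   p_\epsilon(\rho')\,h\bigl(V^\dagger m_\epsilon(\rho')V\bigr).
\]
The function $g$ does not depend on $C$. It is continuous, since $h$ is
continuous and bounded. For $\psi\in\Psi$ we have
$g(\rho_\psi)=h(\rho_\psi)\le-2$. By Lemma~\ref{lem:compact}, the condition
holds for large $C$.

\paragraph{Every solution is large.}
Let an oblivious solution of degree $d$ assign $W$ and $W'$ to the outer and the
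inner loop, and define $w$ as in \eqref{eq:w}. For real unit vectors $\psi$, let
\[
 \phi(i,\psi)=W'(i,0,\rho_{S_1\psi})-W'(i,0,\rho_\psi).
\]
Since $W'$ is invariant under each $N_1N_t$, the function $\phi$ changes sign
under each $S_t$. So $\phi$ equals its signed average over the group generated
by the $S_t$. This average keeps only the monomials of odd degree in each of the
$D$ blocks. The entries of $\rho_\psi$ have degree four in $\psi$. Hence the
monomials of $\phi$ have degree at most $4d=D$ in $\psi$, and less than $D$ if
they contain $i$. It follows that $\phi(i,\psi)=F(\psi)$ for a $D$-linear form
$F$ that does not depend on $i$.

Let $\psi\in\Psi$. We apply Lemma~\ref{lem:run} to the parts of $\kw{body}$
before and after the inner loop, and obtain
\[
 w(i)\ge W'(i+1,0,\rho_\psi),\qquad W'(i+1,0,\rho_{S_1\psi})\ge w(i+1).
\]
Thus $F(\psi)\ge w(i+1)-w(i)$ for all $i\in\N$. Summing over $i<l$ gives
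$l\,F(\psi)\ge l-w(0)$ for every $l$, so $F(\psi)\ge1$. As $\kappa\ge1$, we get
$F\ge1$ on $Y$. By (b) and $W'\ge0$, some $\psi\in\Psi$ satisfies
\[
 W'(0,0,\rho_{S_1\psi})\ \ge\ F(\psi)\ \ge\ 2^{2^{N-2}-O(dk)} .
\]
Since $N=2^{(4d-1)k}\ge2^{dk}+1$, this is the required value. \qed

\end{document}
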